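\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}

\title{A short proof of the high temperature asymptotics\\ of the overlap distribution of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chataignier and Pain determined how fast the probability of a macroscopic overlap decays under the subcritical Gibbs measure of branching Brownian motion, both for a typical realization and on average. We give short proofs of all the cases of their two theorems. For the average, we show that the probability of sharing an ancestor at time $s$ is comparable to $\e^{s}\E[\e^{-2\beta M_s}]$ at every inverse temperature $0<\beta<\sqrt2$, where $M$ is the running maximum of a Brownian motion with drift $1/\beta+\beta/2$. The threshold $\sqrt{2/3}$ and the polynomial corrections are then read from the explicit law of $M_s$. For the typical behavior, a monotonicity argument and Bramson's theorem replace the control of oscillations in time and the extremal process.
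\end{abstract}

\tableofcontents

\section{Introduction}

In binary branching Brownian motion (BBM), particles follow independent standard Brownian motions on the line, and each of them is replaced at rate $1$ by two particles at its current position. The process starts with one particle at $0$.

Since Derrida and Spohn \cite{DS}, the BBM has served as a mean-field model of a directed polymer, in which the order parameter is the overlap of two particles drawn from the Gibbs measure. At high temperature this overlap tends to zero. Chataignier and Pain \cite{CP} found the exact order of the probability that it is nevertheless macroscopic. The purpose of this paper is to prove their results more simply.

\subsection{Definitions and previous results}

Write $\cN(t)$ for the population at time $t$, $X_u(t)$ for the position of $u\in\cN(t)$, and $(\cF_t)_{t\ge0}$ for the natural filtration. For $\beta\ge0$, set $\psi(\beta)=1+\beta^2/2$. The \emph{additive} and \emph{derivative martingales} are
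\[
W_t(\beta)=\sum_{u\in\cN(t)}\e^{\beta X_u(t)-\psi(\beta)t},
\qquad
Z_t=\sum_{u\in\cN(t)}(\sqrt2t-X_u(t))\,\e^{\sqrt2X_u(t)-2t}.
\]
They have almost sure limits $W_\infty(\beta)$ and $Z_\infty$, and $Z_\infty>0$ a.s.\ \cite{LS}. For $\beta<\sqrt2$, the additive martingale is uniformly integrable and its limit is a.s.\ positive, whereas $W_\infty(\sqrt2)=0$ \cite{Neveu}. At the critical point, one has the Seneta--Heyde scaling
\begin{equation}\label{eq:SH}
\sqrt t\,W_t(\sqrt2)\xrightarrow[t\to\infty]{}\sqrt{2/\pi}\,Z_\infty\quad\text{in probability},
\end{equation}
see \cite{AS} and, for the BBM, \cite[Proposition~2.2]{MP}.

For $u,v\in\cN(t)$, the \emph{overlap} $q_t(u,v)$ is the fraction of $[0,t]$ during which $u$ and $v$ have the same ancestor. The \emph{overlap distribution} is the random probability measure
\[
\nu_{\beta,t}=\frac1{W_t(\beta)^2}\sum_{u,v\in\cN(t)}\e^{\beta X_u(t)+\beta X_v(t)-2\psi(\beta)t}\,\delta_{q_t(u,v)}.
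\]
For $\gamma\ge0$, we denote by $\Q_\gamma$ the law with density $W_t(\gamma)$ with respect to $\P$ on each $\cF_t$.

Positive constants $c,C$ may change between occurrences and never depend on time. We write $f\asymp g$ if $c\le f/g\le C$ at all large times.

\subsection{Main results}

The next two statements are Theorems~1.1 and~1.2 of \cite{CP}. For the first one, see also \cite[Section~6]{Chataignier}.

\begin{theorem}[Chataignier--Pain]\label{thm:typ}
Fix $a\in(0,1)$. The following limits hold as $t\to\infty$.
\begin{enumerate}
\item For $0\le\beta<\sqrt2/2$, almost surely,
\[
\e^{(1-\beta^2)at}\,\nu_{\beta,t}([a,1])\longrightarrow\frac{W_\infty(2\beta)}{W_\infty(\beta)^2}\,\E[W_\infty(\beta)^2].
\]
\item For $\beta=\sqrt2/2$, in probability,
\[
\sqrt{at}\,\e^{at/2}\,\nu_{\beta,t}([a,1])\longrightarrow\sqrt{\frac2\pi}\,\frac{Z_\infty}{W_\infty(\beta)^2}\,\E[W_\infty(\beta)^2].
\]
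\item For $\sqrt2/2<\beta<\sqrt2$, in distribution,
\[
(at)^{3\beta/\sqrt2}\,\e^{(\sqrt2-\beta)^2at}\,\nu_{\beta,t}([a,1])\longrightarrow\frac{C_\beta Z_\infty^{\sqrt2\beta}}{W_\infty(\beta)^2}\,S_{2\beta}.
\]
Here $C_\beta>0$ depends on $\beta$ alone. For $\gamma>\sqrt2$, $S_\gamma$ denotes a positive stable variable, independent of the BBM, with $\E[\e^{-\lambda S_\gamma}]=\exp(-\lambda^{\sqrt2/\gamma})$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Chataignier--Pain]\label{thm:mean}
Fix $a\in(0,1)$. The following estimates hold as $t\to\infty$.
\begin{enumerate}
\item For $\beta=0$, we have $\E[\nu_{\beta,t}([a,1])]\sim2at\,\e^{-at}$.
\item For $0<\beta<\sqrt{2/3}$, the limit $W_\infty(\beta)$ exists in $(0,\infty)$ almost surely under both $\P$ and $\Q_{2\beta}$, the expectation $\E_{\Q_{2\beta}}[W_\infty(\beta)^{-2}]$ is finite, and
\[
\E[\nu_{\beta,t}([a,1])]\sim\E_{\Q_{2\beta}}[W_\infty(\beta)^{-2}]\;\E[W_\infty(\beta)^2]\;\e^{-(1-\beta^2)at}.
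\]
\item For $\beta=\sqrt{2/3}$, we have $\E[\nu_{\beta,t}([a,1])]\asymp t^{-1/2}\e^{-at/3}$.
\item For $\sqrt{2/3}<\beta<\sqrt2$, we have $\E[\nu_{\beta,t}([a,1])]\asymp t^{-3/2}\e^{-(2-\beta^2)^2at/(8\beta^2)}$.
\end{enumerate}
\end{theorem}

We derive the last three cases from a single estimate, which is moreover uniform in $a$.

\begin{proposition}\label{prop:key}
Let $0<\beta<\sqrt2$, and let $M$ be the running maximum of a Brownian motion started at $0$ with drift $\mu=\psi(\beta)/\beta=1/\beta+\beta/2$. There are $c,C>0$, depending only on $\beta$, such that for all $t>0$ and $a\in[0,1]$, with $s=at$,
\[
c\,\e^{s}\,\E[\e^{-2\beta M_s}]\le\E[\nu_{\beta,t}([a,1])]\le C\,\e^{s}\,\E[\e^{-2\beta M_s}].
\]
\end{proposition}

\subsection{Comments, related literature and heuristics}

\paragraph{Typical overlap distribution.}
We keep three things from \cite{CP}: the decomposition \eqref{eq:A} at time $at$, the use of the von Bahr--Esseen inequality, and the fractional moment bound \eqref{eq:replace}. Two steps are different. First, the numerator of $\nu_{\beta,t}([a,1])$ is monotone in $a$, so almost sure convergence along lattices gives almost sure convergence in continuous time. Second, the stable limit is obtained in \cite{CP} from the convergence of a marked extremal process, together with estimates on its clusters and on the particles far below the tip. We put the marks into the initial condition of the F-KPP equation instead, and no truncation is needed. Treating the Laplace transform of a partition function in this way goes back to Derrida and Spohn \cite{DS}, and the conditioning that gives the joint limit is that of Lalley and Sellke \cite{LS}.

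\paragraph{Mean overlap distribution.}
Seen backwards from a particle alive at time $s$, the weights of its ancestors relative to its own are $\e^{\beta V}$, where $V$ is a Brownian motion with drift $\mu$. Subtrees leave this line of descent at rate $2$, so their total relative weight $R$ should be of order $\e^{\beta M_s}$. The squared Gibbs mass of the descendants of the particle should then be of order $\e^{-2\beta M_s}$, and there are $\e^s$ particles on average. This is Proposition~\ref{prop:key}, and the threshold $\sqrt{2/3}$ is the solution of $2\beta=\mu$.

The difficulty is that $R$ may be small. In \cite{CP}, small denominators are handled through the left tail of the additive martingale and negative moments of sums along a spine. This is followed by a replacement of the denominator below the threshold, and by weighted ballot estimates at and above it. We use none of these tools. If $R$ is much smaller than $\e^{\beta y}$, then no subtree of reasonable mass was born while $V$ was above $y$. This is a void probability for a Poisson process, so it involves $V$ only through the time spent below $y$. The total time spent there has the law of a hitting time, which brings us back to $M$. The exact constant in Theorem~\ref{thm:mean}(ii) follows afterwards from Fatou's lemma and Jensen's inequality, applied to the spinal formula \eqref{eq:Q2beta}, which already appears in \cite{CP}.

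\paragraph{Related literature.}
The transition of the mean is an instance of the pre-freezing predicted by Fyodorov \cite{Fyodorov}. Wong \cite{Wong} proved the corresponding exponential rates for log-correlated fields. Polynomial corrections were predicted by Cao, Le Doussal, Rosso and Santachiara \cite{CLRS}, and Baverez and Wong \cite{BW} obtained related asymptotics for multiplicative chaos by Brownian path decompositions. The three regimes of Lemma~\ref{lem:max} are familiar from exponential functionals and subcritical branching in random environment \cite{LX,PPS}. Our other two Brownian lemmas are also classical in substance. Lemma~\ref{lem:occ} is an infinite-horizon form of Dassios' quantile identity \cite{Dassios,ERY}, and Lemma~\ref{lem:passage} is a bound on the three-dimensional Bessel bridge. We prove all three.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the remaining results that we quote and proves four lemmas. Theorem~\ref{thm:typ} is proved in Section~\ref{sec:typ}, and Proposition~\ref{prop:key} and Theorem~\ref{thm:mean} in Section~\ref{sec:mean}. No result of \cite{CP} is assumed. The only deep inputs are \eqref{eq:SH} and Bramson's theorem \eqref{eq:Bramson}, on which the original proof also rests. They are used for Theorem~\ref{thm:typ}(ii) and (iii) only.

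\section{Preliminary results}\label{sec:prelim}

\subsection{The model}

Fix $\beta\in[0,\sqrt2)$ and abbreviate
\[
Y_u(t)=\e^{\beta X_u(t)-\psi(\beta)t},\qquad W_t=W_t(\beta),\qquad W^*=\sup_{t\ge0}W_t,\qquad W_*=\inf_{t\ge0}W_t.
\]
The values of $W$, its left limits and its limit at infinity are positive, so $W_*>0$ a.s. It is classical that $W$ is bounded in $L^p$ when $p>1$ and $p\beta^2<2$ (apply \cite[Theorem~2.1]{Liu} at integer times). By Doob's inequality,
\begin{equation}\label{eq:Lp}
\E[(W^*)^p]<\infty\qquad\text{if }p>0\text{ and }p\beta^2<2.
\end{equation}

If $\zeta$ is a functional of the BBM and $u\in\cN(s)$, let $\zeta^{(u,s)}$ be its value on the descendants of $u$, with $(s,X_u(s))$ as space-time origin. Given $\cF_s$, these variables are independent copies of $\zeta$. For $0\le s\le t$, put
\[
A(s,t)=\sum_{u,v\in\cN(t)}Y_u(t)Y_v(t)\,\1_{\{tq_t(u,v)\ge s\}}.
\]
Then $\nu_{\beta,t}([a,1])=A(at,t)/W_t^2$, and $A(s,t)$ is non-increasing in $s$. A fixed $s$ is a.s.\ not a branching time. Grouping particles by their ancestor at time $s$ then gives, for all $t\ge s$,
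\begin{equation}\label{eq:A}
A(s,t)=\sum_{u\in\cN(s)}Y_u(s)^2\bigl(W_{t-s}^{(u,s)}\bigr)^2
=\e^{-(1-\beta^2)s}\sum_{u\in\cN(s)}\pi_u(s)\bigl(W_{t-s}^{(u,s)}\bigr)^2,
\end{equation}
where $\pi_u(s)=\e^{2\beta X_u(s)-\psi(2\beta)s}$.

\subsection{Change of measure}\label{sec:spine}

We use the spinal decomposition of Chauvin and Rouault \cite{CR}, see also \cite{HH}. Take a Brownian motion $\xi$ with drift $\gamma$ (the spine), a Poisson process $(s_i)_{i\ge1}$ of rate $2$, and a sequence of ordinary BBMs, all independent. Graft the $i$-th BBM at $(s_i,\xi_{s_i})$. The resulting particle system has law $\Q_\gamma$. Given its history up to time $s$, the spine is the particle $u\in\cN(s)$ with probability proportional to $\e^{\gamma X_u(s)}$.

We realize $\Q_\gamma$ in this way. Let $W^{(i)}$ be the additive martingale, at parameter $\beta$, of the $i$-th BBM, and let $W'$ be that of one more independent ordinary BBM. For $s\le t\le\infty$ with $s$ finite, set
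\[
Y_s=\e^{\beta\xi_s-\psi(\beta)s},\qquad U_{s,t}=\sum_{s_i\le s}Y_{s_i}W^{(i)}_{t-s_i},
\]
so that $W_t=U_{t,t}+Y_t$ under $\Q_\gamma$. For $r=t-s\in[0,\infty)$ and measurable $\Phi\ge0$, we have
\begin{equation}\label{eq:spine}
\E\Biggl[\sum_{u\in\cN(s)}\e^{\gamma X_u(s)-\psi(\gamma)s}\,\Phi\bigl(Y_u(s),W_r^{(u,s)},W_t\bigr)\Biggr]
=\E_{\Q_\gamma}\bigl[\Phi(Y_s,W'_r,U_{s,t}+Y_sW'_r)\bigr].
\end{equation}
Indeed, apply the decomposition up to time $s$, and then let every particle start an ordinary BBM. The particles off the spine already do so under $\Q_\gamma$, and $W'$ accounts for the spine.

\subsection{Supercritical sums}

Let $m(s)=\sqrt2s-\frac3{2\sqrt2}\log s$. Suppose that $f\colon\R\to[0,1]$ is continuous and non-decreasing, that $f(-\infty)=0$, and that $1-f(x)=O(\e^{-bx})$ as $x\to+\infty$ for some $b>\sqrt2$. Then there is $c_f>0$ such that, uniformly in $x\in\R$,
\begin{equation}\label{eq:Bramson}
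\phi_s(x):=\E\Biggl[\prod_{u\in\cN(s)}f(x+m(s)-X_u(s))\Biggr]
\xrightarrow[s\to\infty]{}\phi_\infty(x):=\E\bigl[\exp(-c_f\e^{-\sqrt2x}Z_\infty)\bigr].
\end{equation}
This is Bramson's convergence theorem for the F-KPP equation \cite{Bramson}, combined with McKean's representation of the solution \cite{McKean} and the formula of Lalley and Sellke for the wave \cite{LS}. All three are recalled in the required form in \cite{ABK}.

For $\gamma>\sqrt2$ and a functional $\zeta$ of the BBM, define
\[
H_s(\gamma,\zeta)=\sum_{u\in\cN(s)}\e^{\gamma(X_u(s)-m(s))}\zeta^{(u,s)}.
\]

\begin{lemma}\label{lem:stable}
Assume that $\zeta>0$ a.s.\ and that $\E[\zeta^p]<\infty$ for some $p\in(\sqrt2/\gamma,1]$. There is $c>0$, depending only on $\gamma$ and the law of $\zeta$, such that
\[
\bigl(H_s(\gamma,\zeta),W_\infty\bigr)\xrightarrow[s\to\infty]{}\bigl((cZ_\infty)^{\gamma/\sqrt2}S_\gamma,W_\infty\bigr)\quad\text{in distribution}.
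\]
In particular, $H_s(\gamma,1)$ is tight as $s\to\infty$.
\end{lemma}

\begin{proof}
The function $f(x)=\E[\exp(-\e^{-\gamma x}\zeta)]$ vanishes at $-\infty$ and satisfies $1-f(x)\le\e^{-p\gamma x}\E[\zeta^p]$. Thus \eqref{eq:Bramson} applies, and we put $c=c_f$. Fix $n\in\N$ and $\lambda=\e^{-\gamma x}$. Condition on $\cF_s$ and then on $\cF_n$. Since $m(s)-m(s-n)\to\sqrt2n$, we get
\begin{align*}
\E\bigl[\e^{-\lambda H_s(\gamma,\zeta)}\bigm|\cF_n\bigr]
&=\prod_{u\in\cN(n)}\phi_{s-n}\bigl(x+m(s)-m(s-n)-X_u(n)\bigr)\\
&\xrightarrow[s\to\infty]{}\prod_{u\in\cN(n)}\phi_\infty\bigl(x+\sqrt2n-X_u(n)\bigr)
=\E\bigl[\exp(-c\lambda^{\sqrt2/\gamma}Z_\infty)\bigm|\cF_n\bigr].
\end{align*}
The last equality uses $Z_\infty=\sum_{u\in\cN(n)}\e^{\sqrt2X_u(n)-2n}Z_\infty^{(u,n)}$, which follows from the definition of $Z_t$ and from $W_\infty(\sqrt2)=0$. Hence
\[
\E\bigl[G\,\e^{-\lambda H_s(\gamma,\zeta)}\bigr]\longrightarrow\E\bigl[G\exp(-c\lambda^{\sqrt2/\gamma}Z_\infty)\bigr]
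\]
for every bounded $G$ that is measurable with respect to some $\cF_n$. By density, this extends to all $G\in L^1(\cF_\infty)$. Taking $G=\e^{-\lambda'W_\infty}$ with $\lambda'\ge0$ shows that the joint Laplace transforms converge to that of the stated limit.
\end{proof}

\subsection{Brownian estimates}

Let $V$ be a Brownian motion started at $0$ with drift $\mu>0$. For $\theta>0$ and $y\in\R$, set
\begin{gather*}
M_s=\max_{w\le s}V_w,\qquad g_\theta(s)=\E[\e^{-\theta M_s}],\\
\tau_y=\inf\{w\ge0:V_w\ge y\},\qquad D_y=\int_0^\infty\1_{\{V_w<y\}}\dd w.
\end{gather*}
Note that $\{\tau_y>s\}=\{M_s<y\}$.

\begin{lemma}\label{lem:max}
With constants that are uniform in $s\ge0$,
\[
g_\theta(s)\asymp
\begin{cases}
\e^{-(\theta\mu-\theta^2/2)s}&\text{if }\theta<\mu,\\
(1+s)^{-1/2}\,\e^{-\mu^2s/2}&\text{if }\theta=\mu,\\
(1+s)^{-3/2}\,\e^{-\mu^2s/2}&\text{if }\theta>\mu.
\end{cases}
\]
\end{lemma}

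\begin{proof}
As $g_\theta$ is positive and continuous, only large $s$ matter. Let $\theta<\mu$. By Girsanov's theorem, $\e^{(\theta\mu-\theta^2/2)s}g_\theta(s)$ is the mean of $\e^{-\theta(M_s-V_s)}$ when the drift is $\mu-\theta>0$. By time reversal, $M_s-V_s$ has the law of $-\min_{[0,s]}V$, which increases to a finite limit. So this mean has a positive limit.

Let $\theta\ge\mu$. The density of $(M_s,M_s-V_s)$, given by the reflection principle and Girsanov's theorem, yields
\[
g_\theta(s)=\sqrt{\frac2\pi}\,\frac{\e^{-\mu^2s/2}}{s^{3/2}}\int_0^\infty\!\!\int_0^\infty\e^{-(\theta-\mu)x-\mu z}\,(x+z)\,\e^{-(x+z)^2/(2s)}\dd x\dd z.
\]
If $\theta>\mu$, the double integral increases to a finite limit. If $\theta=\mu$, it equals $s\int_0^\infty\e^{-\mu z-z^2/(2s)}\dd z\sim s/\mu$.
\end{proof}

\begin{lemma}\label{lem:occ}
Let $\eta$ be exponential with rate $2\mu$ and independent of $V$. For every $y\in\R$, $D_y$ has the law of $\tau_{y+\eta}$. Equivalently, $\P(D_y>w)=\P(M_w-\eta<y)$ for all $w\ge0$.
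\end{lemma}

\begin{proof}
Fix $\lambda>0$ and let $\rho>0$ solve $\rho^2/2+\mu\rho=\lambda$, so that $\E[\e^{-\lambda\tau_y}]=\e^{-\rho\max(y,0)}$. With $b=2\mu/(2\mu+\rho)$,
\[
f(y):=\E[\e^{-\lambda\tau_{y+\eta}}]=
\begin{cases}
b\,\e^{-\rho y}&\text{if }y\ge0,\\
1-(1-b)\,\e^{2\mu y}&\text{if }y\le0.
\end{cases}
\]
This function is $C^1$ because $b\rho=2\mu(1-b)$, and it satisfies $\frac12f''-\mu f'=\lambda\1_{(0,\infty)}f$ away from $0$. Since $f'$ is Lipschitz, It\^o's formula applies and shows that
\[
f(y-V_s)\exp\Bigl(-\lambda\int_0^s\1_{\{V_w<y\}}\dd w\Bigr),\qquad s\ge0,
\]
is a bounded martingale. It starts at $f(y)$ and converges to $\e^{-\lambda D_y}$. Therefore $\E[\e^{-\lambda D_y}]=f(y)$.
\end{proof}

\begin{lemma}\label{lem:passage}
For $\beta>0$, there is $C_0\ge1$ such that, for every $y>0$,
\[
\E\Bigl[\int_0^{\tau_y}\e^{\beta V_w}\dd w\Bigm|\tau_y\Bigr]\le C_0\,\e^{\beta y}\quad\text{a.s.}
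\]
\end{lemma}

\begin{proof}
The Girsanov density of the path stopped at $\tau_y$ is $\e^{\mu y-\mu^2\tau_y/2}$, a function of $\tau_y$. We may therefore compute with zero drift. Let $\varphi_w$ be the centered Gaussian density of variance $w$. For $z>0$, the reflection principle gives
\[
\P(\tau_z\in\mathrm{d}T)=\frac zT\varphi_T(z)\dd T,\qquad
\P(y-V_w\in\mathrm{d}z,\ \tau_y>w)=\varphi_w(y-z)(1-\e^{-2yz/w})\dd z.
\]
Let $0<w<T$ and $\sigma^2=w(T-w)/T$. By the Markov property, the density of $y-V_w$ at $z>0$, given $\tau_y=T$, is
\[
(1-\e^{-2yz/w})\,\frac{zT}{y(T-w)}\cdot\frac{\varphi_w(y-z)\varphi_{T-w}(z)}{\varphi_T(y)}
\le\frac{2z^2}{\sigma^2}\cdot\frac1{\sqrt{2\pi}\,\sigma}\le\frac{z^2}{\sigma^3}.
\]
Here we used that the quotient of Gaussian densities is itself a Gaussian density in $z$, of variance $\sigma^2$. Hence
\[
\E[\e^{-\beta(y-V_w)}\mid\tau_y=T]\le\min\bigl(1,2(\beta\sigma)^{-3}\bigr).
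\]
As $\sigma^2\ge\frac12\min(w,T-w)$, the integral of this bound over $w\in(0,T)$ is bounded uniformly in $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:typ}}\label{sec:typ}

Write $s=at$ and $r=t-s$. Since $W_t\to W_\infty>0$ a.s., we study the numerator $A(s,t)$. For a functional $\zeta$ with $0\le\zeta\le(W^*)^2$, let
\[
F_s(\zeta)=\sum_{u\in\cN(s)}\pi_u(s)\,\zeta^{(u,s)}.
\]
The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum_i\chi_i|^p\le2\sum_i\E|\chi_i|^p$ for independent centered variables $\chi_i$ and $p\in[1,2]$. If moreover $p\beta^2<1$, it gives with \eqref{eq:Lp}
\begin{equation}\label{eq:LLN}
\E\Bigl[\bigl|F_s(\zeta)-W_s(2\beta)\E[\zeta]\bigr|^p\Bigm|\cF_s\Bigr]\le C\sum_{u\in\cN(s)}\pi_u(s)^p,
\end{equation}
where $C$ does not depend on $\zeta$. We will also use that $\Delta_s\to0$ in probability whenever $\E[|\Delta_s|^p\mid\cF_s]\to0$ in probability for some $p>0$, by the conditional Markov inequality.

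\subsection{Upper temperature}

\begin{proof}[Proof of Theorem~\ref{thm:typ}(i)]
Choose $p\in(1,2]$ with $2p\beta^2<1$. The right-hand side of \eqref{eq:LLN} has mean $C\e^{-(p-1)(1-2p\beta^2)s}$, which is summable along any lattice. Hence, for each $\delta>0$ and each $\zeta$ as above,
\begin{equation}\label{eq:lattice}
F_{n\delta}(\zeta)\xrightarrow[n\to\infty]{}W_\infty(2\beta)\,\E[\zeta]\quad\text{a.s.}
\end{equation}
Fix an integer $j\ge1$, and let $\delta=1/j$, $\zeta_j^-=\inf_{w\ge j}W_w^2$ and $\zeta_j^+=\sup_{w\ge j}W_w^2$. Define $n$ by $n\delta\le s<(n+1)\delta$. By monotonicity, $A((n+1)\delta,t)\le A(s,t)\le A(n\delta,t)$. As soon as $r\ge j+1$, formula \eqref{eq:A} at the two lattice times gives
\[
\e^{-\delta}F_{(n+1)\delta}(\zeta_j^-)\le\e^{(1-\beta^2)s}A(s,t)\le\e^{\delta}F_{n\delta}(\zeta_j^+).
\]
Let $t\to\infty$ using \eqref{eq:lattice}, and then let $j\to\infty$. Since $\E[\zeta_j^\pm]\to\E[W_\infty^2]$ by dominated convergence, the middle term converges a.s.\ to $W_\infty(2\beta)\E[W_\infty^2]$.
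\end{proof}

\subsection{Intermediate temperature}

\begin{proof}[Proof of Theorem~\ref{thm:typ}(ii)]
Here $\e^{s/2}A(s,t)=F_s(W_r^2)$ and $\sqrt s\,\pi_u(s)=s^{-1}\e^{\sqrt2(X_u(s)-m(s))}$. By \eqref{eq:LLN} with $p=3/2$,
\[
\E\Bigl[\bigl|\sqrt s\,\e^{s/2}A(s,t)-\sqrt s\,W_s(\sqrt2)\,\E[W_r^2]\bigr|^p\Bigm|\cF_s\Bigr]\le Cs^{-p}H_s(p\sqrt2,1).
\]
The right-hand side tends to $0$ in probability by Lemma~\ref{lem:stable}. We conclude with \eqref{eq:SH} and $\E[W_r^2]\to\E[W_\infty^2]$.
\end{proof}

\subsection{Lower temperature}

\begin{proof}[Proof of Theorem~\ref{thm:typ}(iii)]
By \eqref{eq:A} and the definition of $m(s)$,
\[
s^{3\beta/\sqrt2}\,\e^{(\sqrt2-\beta)^2s}A(s,t)=H_s(2\beta,W_r^2).
\]
As $\sqrt2/2<\beta<\sqrt2$, we can choose $p$ with $\sqrt2/(2\beta)<p<\min(1,1/\beta^2)$. Subadditivity of $x\mapsto x^p$ gives
\begin{equation}\label{eq:replace}
\E\Bigl[\bigl|H_s(2\beta,W_r^2)-H_s(2\beta,W_\infty^2)\bigr|^p\Bigm|\cF_s\Bigr]\le\E\bigl[|W_r^2-W_\infty^2|^p\bigr]\,H_s(2p\beta,1).
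\end{equation}
The first factor tends to $0$ by \eqref{eq:Lp} and dominated convergence, and the second is tight by Lemma~\ref{lem:stable}. We may thus replace $H_s(2\beta,W_r^2)$ with $H_s(2\beta,W_\infty^2)$, and the denominator $W_t^2$ with $W_\infty^2$. Lemma~\ref{lem:stable} with $\gamma=2\beta$ and $\zeta=W_\infty^2$ now gives the result, with $C_\beta=c^{\sqrt2\beta}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:mean}}\label{sec:mean}

We keep the notation $s=at$ and $r=t-s$, and begin with the comparison that is common to all $\beta>0$.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By \eqref{eq:A} and by \eqref{eq:spine} with $\gamma=0$,
\begin{equation}\label{eq:Q0}
\E[\nu_{\beta,t}([a,1])]=\e^s\,\E_{\Q_0}[h(R)],
\quad\text{where}\quad R=\frac{U_{s,t}}{Y_s},\quad h(x)=\E\Bigl[\frac{W_r^2}{(W_r+x)^2}\Bigr].
\end{equation}
Reverse time by setting $V_w=\xi_{s-w}-\xi_s+\mu w$ for $w\le s$, and $w_i=s-s_i$ for $s_i\le s$. Under $\Q_0$, the process $V$ is a Brownian motion with drift $\mu$, which we extend independently beyond time $s$. The $w_i$ form a Poisson process of rate $2$ on $[0,s]$ with i.i.d.\ marks $W^{(i)}$, independent of $V$. Since $\beta\mu=\psi(\beta)$,
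\[
R=\sum_i\e^{\beta V_{w_i}}\,W^{(i)}_{r+w_i}.
\]
The function $h$ decreases continuously from $1$ to $0$. Thus $-\mathrm{d}h$ is a probability measure on $(0,\infty)$, and every random variable $X\ge0$ satisfies
\begin{equation}\label{eq:layer}
\E[h(X)]=\int_0^\infty\P(X<x)\,(-\mathrm{d}h(x)).
\end{equation}
It is therefore enough to compare distribution functions.

\medskip\noindent\textbf{Lower bound.}
Let $y>0$. On the event $\{\tau_y>s\}$,
\[
\E_{\Q_0}[R\mid V]=2\int_0^s\e^{\beta V_w}\dd w\le2\int_0^{\tau_y}\e^{\beta V_w}\dd w.
\]
Lemma~\ref{lem:passage} and Markov's inequality, conditionally on $\tau_y$, give
\[
\Q_0(R<4C_0\e^{\beta y})\ge\tfrac12\,\P(\tau_y>s)=\tfrac12\,\P(M_s<y).
\]
This is trivially true for $y\le0$ as well. For $x\ge1$, we have $h(x)\ge x^{-2}\,\E[W_*^2/(1+W_*)^2]$. By \eqref{eq:layer},
\[
\E_{\Q_0}[h(R)]\ge\tfrac12\,\E[h(4C_0\e^{\beta M_s})]\ge c\,g_{2\beta}(s).
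\]

\medskip\noindent\textbf{Upper bound.}
Let $k\in(0,2)$, to be fixed below. Since $W_*>0$ a.s., there is $\varepsilon>0$ with $2\P(W_*\ge\varepsilon)\ge k$. Let $y\in\R$. If $R<\varepsilon\e^{\beta y}$, then no index $i$ satisfies both $V_{w_i}\ge y$ and $\inf W^{(i)}\ge\varepsilon$. Given $V$, the number of such indices is a Poisson variable with mean at least $k\max(s-D_y,0)$. Consequently,
\[
\Q_0(R<\varepsilon\e^{\beta y})\le\E\bigl[\e^{-k\max(s-D_y,0)}\bigr]
=\e^{-ks}+\int_0^sk\,\e^{-k(s-w)}\,\P(D_y>w)\dd w.
\]
By Lemma~\ref{lem:occ}, $\P(D_y>w)=\P(\varepsilon\e^{\beta(M_w-\eta)}<\varepsilon\e^{\beta y})$. Hence \eqref{eq:layer} gives
\[
\E_{\Q_0}[h(R)]\le\e^{-ks}+\int_0^sk\,\e^{-k(s-w)}\,\E\bigl[h(\varepsilon\e^{\beta(M_w-\eta)})\bigr]\dd w.
\]
Let $p\in(0,2]$ with $p\beta^2<2$. Then $h(x)\le\E[(W^*)^p]\,x^{-p}=Cx^{-p}$ by \eqref{eq:Lp}. Also $\E[\e^{p\beta\eta}]<\infty$, because $p\beta\le2\beta<2\mu$. Therefore
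\begin{equation}\label{eq:conv}
\E_{\Q_0}[h(R)]\le\e^{-ks}+C\int_0^s\e^{-k(s-w)}g_{p\beta}(w)\dd w.
\end{equation}

It remains to choose $p$ and $k$. If $2\beta\le\mu$, that is $\beta^2\le2/3$, take $p=2$. Otherwise $\mu/\beta=1/\beta^2+1/2<\min(2,2/\beta^2)$, and we take $p$ strictly between these two numbers, so that $p\beta>\mu$. In both cases, Lemma~\ref{lem:max} shows that $g_{p\beta}$ and $g_{2\beta}$ are comparable on $[0,\infty)$ to the same function $(1+w)^{-\alpha}\e^{-\kappa w}$, with $\alpha\ge0$. The rate is $\kappa=2-\beta^2$ in the first case and $\kappa=\mu^2/2\le4/3$ in the second, so we can fix $k\in(\kappa,2)$. Since $1+s\le(1+w)(1+s-w)$ for $0\le w\le s$,
\[
g_{p\beta}(w)\le C(1+s-w)^\alpha\,\e^{\kappa(s-w)}\,g_{2\beta}(s).
\]
As $k>\kappa$, both terms on the right-hand side of \eqref{eq:conv} are at most $Cg_{2\beta}(s)$. Together with \eqref{eq:Q0}, this completes the proof.
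\end{proof}

\subsection{Upper temperature}

\begin{proof}[Proof of Theorem~\ref{thm:mean}(ii)]
Let $0<\beta<\sqrt{2/3}$ and write $\Q=\Q_{2\beta}$. By \eqref{eq:A} and by \eqref{eq:spine} with $\gamma=2\beta$,
\begin{equation}\label{eq:Q2beta}
\e^{(1-\beta^2)s}\,\E[\nu_{\beta,t}([a,1])]=\E_\Q[\Xi_t],
\qquad\text{where}\quad\Xi_t=\Bigl(\frac{W'_r}{U_{s,t}+Y_sW'_r}\Bigr)^2.
\end{equation}
We have $2\beta<\mu$ and $2\beta\mu-2\beta^2=2-\beta^2$. So Proposition~\ref{prop:key} and Lemma~\ref{lem:max} show that $\E_\Q[\Xi_t]$ is bounded in $t$.

\medskip\noindent\textbf{Almost sure convergence.}
Under $\Q$, we have $w^{-1}\log Y_w\to3\beta^2/2-1<0$ a.s. Hence $Y_w\to0$, and the series $\sum_iY_{s_i}\sup W^{(i)}$ is a.s.\ finite, since its conditional mean given $\xi$ is $2\E[W^*]\int_0^\infty Y_w\dd w$. By dominated convergence for series, both $W_t=U_{t,t}+Y_t$ and $U_{s,t}$ converge $\Q$-a.s.\ to
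\[
W_\infty=\sum_{i\ge1}Y_{s_i}W^{(i)}_\infty\in(0,\infty).
\]
Thus $\Xi_t\to(W'_\infty/W_\infty)^2$ a.s. By independence, this limit has mean $\E[W_\infty^2]\,\E_\Q[W_\infty^{-2}]$. Fatou's lemma then gives $\E_\Q[W_\infty^{-2}]<\infty$. It remains to show that $(\Xi_t)$ is uniformly integrable.

\medskip\noindent\textbf{Uniform integrability.}
Let $\cH_t$ be generated by the process $W'$, the spine up to time $s$, and the pairs $(s_i,W^{(i)}_{t-s_i})$ with $s_i\le s$. Splitting the series at time $s$ gives $W_\infty=U_{s,\infty}+Y_s\widetilde W$. Here $\widetilde W$ has the $\Q$-law of $W_\infty$, and it is independent of $\cH_t$ and $U_{s,\infty}$ jointly. The $W^{(i)}$ are uniformly integrable martingales, so
\[
\E_\Q[W_\infty\mid\cH_t,\widetilde W]=U_{s,t}+Y_s\widetilde W\le(U_{s,t}+Y_s)(1+\widetilde W).
\]
Jensen's inequality yields $\E_\Q[W_\infty^{-2}\mid\cH_t]\ge c\,(U_{s,t}+Y_s)^{-2}$, with $c=\E_\Q[(1+W_\infty)^{-2}]>0$. Now $\Xi_t$ is non-decreasing in $W'_r$, and $\sup W'\ge W'_0=1$. Therefore
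\[
\Xi_t\le\frac{(\sup W')^2}{(U_{s,t}+Y_s)^2}\le\frac1c\,\E_\Q\Bigl[\frac{(\sup W')^2}{W_\infty^2}\Bigm|\cH_t\Bigr].
\]
The variable inside the conditional expectation does not depend on $t$, and its mean $\E[(W^*)^2]\,\E_\Q[W_\infty^{-2}]$ is finite. The conditional expectations of an integrable variable form a uniformly integrable family, which concludes the proof.
\end{proof}

\subsection{Lower and intermediate temperatures}

\begin{proof}[Proof of Theorem~\ref{thm:mean}(iii) and (iv)]
Combine Proposition~\ref{prop:key} with Lemma~\ref{lem:max} for $\theta=2\beta$, and note that
\[
\frac{\mu^2}2-1=\frac{(2-\beta^2)^2}{8\beta^2}.
\]
If $\beta>\sqrt{2/3}$, then $2\beta>\mu$, which gives (iv). If $\beta=\sqrt{2/3}$, then $2\beta=\mu$ and the above rate equals $1/3$, which gives (iii).
\end{proof}

\subsection{Infinite temperature}

\begin{proof}[Proof of Theorem~\ref{thm:mean}(i)]
This is the classical P\'olya urn computation for the Yule process. The population size $N_s=\#\cN(s)$ is geometric on $\{1,2,\dots\}$ with parameter $\e^{-s}$. Given $N_s=j$, the sizes $n_1,\dots,n_j$ at time $t$ of the $j$ families are i.i.d.\ geometric variables. Given also $N_t=n$, they are thus uniform over the $\binom{n-1}{j-1}$ compositions of $n$ into $j$ positive parts.

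The sum of $\binom{n_1+1}2$ over these compositions is the coefficient of $x^n$ in $x^j(1-x)^{-j-2}$, namely $\binom{n+1}{j+1}$. So $n_1(n_1+1)$ has conditional mean $2n(n+1)/(j(j+1))$. Since $\nu_{0,t}([a,1])=n^{-2}\sum_in_i^2$,
\[
\E\bigl[\nu_{0,t}([a,1])\bigm|N_s=j,\ N_t=n\bigr]
=\frac{2(n+1)}{n(j+1)}-\frac1n
=\frac2j-\frac2{j(j+1)}-\frac{j-1}{j+1}\cdot\frac1n.
\]
The geometric law gives $\E[1/N_s]=s/(\e^s-1)$ and $\E[1/(N_s(N_s+1))]\le\e^{-s}$. We obtain
\[
\E[\nu_{0,t}([a,1])]=\frac{2s}{\e^s-1}+O(\e^{-s})+O(t\e^{-t})\sim2at\,\e^{-at}.\qedhere
\]
\end{proof}

\end{document}
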